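\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\capp}{\operatorname{cap}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{An elementary proof of nonexistence of Ginzburg-Landau minimizers
with prescribed degrees in annular domains of small capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a smooth doubly connected planar domain, and let $\J$ consist
of the complex valued $H^1$ maps on $A$ whose traces on both boundary
curves are unimodular and of degree one.

Berlyand, Golovaty and Rybalko showed that, if $\capp(A)<\pi$, then the
Ginzburg-Landau energy $E_\kappa$ has a minimizer in $\J$ for $\kappa$
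below a positive finite threshold $\kappa_1$, and has none above it.

We give a short, self-contained proof of this theorem that uses no
partial differential equations. The main step bounds the energy from
below by $\pi$ times the length of a plane curve joining $1$ to $-1$. It
also gives an explicit upper bound for $\kappa_1$.
\end{abstract}

\section{Introduction}
This paper contains a new proof of the theorem of Berlyand, Golovaty and
Rybalko \cite{BGR} on the loss of Ginzburg-Landau minimizers in annular
domains of capacity less than $\pi$. The proof cuts the domain into
closed curves and uses only one-dimensional inequalities on them.

\subsection{Mathematical formulation and physical model}
Fix two smooth, bounded, simply connected planar domains $\omega$ and
$\Omega$ with $\bar\omega\subset\Omega$, and put
$A=\Omega\setminus\bar\omega$. For $\kappa>0$ let
\[
E_\kappa[u]=\frac12\int_A|\nabla u|^2dx
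+\frac{\kappa^2}{4}\int_A(1-|u|^2)^2dx,
\qquad m_\kappa=\inf_{u\in\J}E_\kappa[u],
\]
where
\[
\J=\{u\in H^1(A;\mathbb C):\ |u|=1\text{ on }\partial A,\
\deg(u,\partial\Omega)=\deg(u,\partial\omega)=1\}.
\]
Both boundary curves are oriented counterclockwise. The size of $A$ is
measured by
\[
\capp(A)=\min\Big\{\int_A|\nabla v|^2dx:\ v\in H^1(A),\
v|_{\partial\Omega}=0,\ v|_{\partial\omega}=1\Big\}.
\]

Physically, $u$ is the order parameter of a superconducting ring in which
the magnetic field is neglected, and the degree conditions model a
current circulating around the hole. The boundary degrees can jump under
weak $H^1$ convergence, so $m_\kappa$ need not be attained.

\subsection{Existing results}
The bound $m_\kappa\le2\pi$ is due to Berlyand and Voss \cite{BV}.
Golovaty and Berlyand \cite{GB} obtained minimizers in narrow circular
annuli. General annular domains were treated by Berlyand and Mironescu
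\cite{BM}, whose Price Lemma implies that $m_\kappa$ is attained
whenever $m_\kappa<2\pi$. They proved existence for all $\kappa$ if
$\capp(A)\ge\pi$, and for small $\kappa$ if $\capp(A)<\pi$. In the
latter case they conjectured nonexistence for large $\kappa$.

The conjecture was settled in \cite{BGR}. That proof starts from an
asymptotic theorem of Berlyand and Mironescu: away from the boundary,
minimizers would be closer to constants than any power of $1/\kappa$.
This permits a comparison of $E_\kappa$ with a quadratic functional. The
associated linear system is then solved explicitly, and its energy is
estimated uniformly over the Fourier modes. The same strategy was
developed for other degrees and for local minimizers by Misiats
\cite{Mis}, Mironescu \cite{Mir}, and Dos Santos and Rodiac \cite{DR};
see the account in \cite{DR}.

Our main tool is the normalized circulation $d_u(r)$ of the current
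along the level curves of the capacitary potential. Its average in $r$
is the \emph{approximate bulk degree}, which Berlyand and Rybalko
\cite{BR} introduced to construct local minimizers. They showed that
this average is nearly an integer when the energy is bounded and
$\kappa$ is large. Lemma \ref{circle} below is an estimate of the same
kind on a single curve.

\subsection{Main result and outline of the proof}
We prove the main theorem of \cite{BGR} in full.

\begin{thm}\label{main}
If $\capp(A)<\pi$, then there exists $\kappa_1\in(0,\infty)$ such that
$E_\kappa$ has a minimizer in $\J$ for every $0<\kappa<\kappa_1$ and for
no $\kappa>\kappa_1$.
\end{thm}

The difficulty is to show that $E_\kappa\ge2\pi$ on $\J$ for large
$\kappa$. We view $A$ as a cylinder $-L<r<L$, where $L=\pi/\capp(A)>1$.
If $E_\kappa[u]<2\pi$, then a definite proportion of the cross-sections
carry too little energy for $u$ to wind around the origin. On those
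sections the energy controls a large multiple of $d_u$ as well as
$d_u'$. We use this to turn the point $d_u(r)$ through a total angle
$\pi$ about the origin as $r$ runs from $-L$ to $L$. The resulting curve
joins $1$ to $-1$ and has length at most $E_\kappa[u]/\pi<2$, which is
absurd.

Estimating an energy by the length of a path is a familiar device, going
back at least to Modica and Mortola \cite{MM}. The new point here, as
far as we know, is the choice of the path. It replaces both the
asymptotic analysis of minimizers and the linear problem.

Section \ref{prelim} sets up the notation and proves the two known facts
about $m_\kappa$ that we need. The argument just described is carried
out in Section \ref{proof}.

\section{Preliminary results}\label{prelim}
Besides the basic theory of Sobolev spaces, we take two classical facts
for granted. Write $\T=\mathbb R/2\pi\mathbb Z$.
\begin{itemize}
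\item For some $L>0$ there is a conformal map $\Phi$ of
$\{e^{-L}<|z|<e^{L}\}$ onto $A$. It extends to a $C^1$ diffeomorphism of
the closures, and can be chosen to send the outer circle to
$\partial\Omega$. It then preserves the counterclockwise orientation of
both boundary curves.
\item The degree of a map $\sum c_ne^{in\varphi}$ in $H^{1/2}(\T;S^1)$
is an integer, is unchanged by orientation preserving $C^1$
reparametrizations, and equals $\sum n|c_n|^2$. For continuous maps it
is the winding number. See the appendix of \cite{BGP}, and \cite{Br}.
\end{itemize}

Through $x=\Phi(e^{r+i\varphi})$ we regard maps on $A$ as maps on the
cylinder $Z=(-L,L)\times\T$. The capacity is realized by $V=(L-r)/(2L)$,
so $\capp(A)=\pi/L$. Thus the hypothesis of Theorem \ref{main} says that
$L>1$. The energy becomes
\begin{equation}\label{energy}
E_\kappa[u]=\frac12\int_Z\Big(|u_r|^2+|u_\varphi|^2
+\frac{\kappa^2h^2}{2}(1-|u|^2)^2\Big)dr\,d\varphi ,
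\end{equation}
where $h=|z\Phi'(z)|$ is bounded and $h_0:=\min h>0$.

For a function on $\T$ we put
$\|f\|^2=\frac1{2\pi}\int_\T|f|^2d\varphi$. For a function on $Z$ this
norm is taken at fixed $r$, and so depends on $r$.

Let $u=\sum_{n\in\mathbb Z}c_n(r)e^{in\varphi}\in H^1(Z)$. Then
$u(r,\cdot)\in H^1(\T)$ for a.e.\ $r$, each $c_n$ lies in $H^1(-L,L)$,
and the $c_n(\pm L)$ are the Fourier coefficients of the traces of $u$.
Define
\[
d_u(r)=\sum_{n\in\mathbb Z}n|c_n(r)|^2,\qquad -L\le r\le L .
\]
In particular, $d_u(\pm L)=1$ for $u\in\J$.

\begin{lem}\label{d}
For $u\in H^1(Z)$ the function $d_u$ is absolutely continuous on
$[-L,L]$, and for a.e.\ $r$
\begin{equation}\label{dprop}
d_u=\frac1{2\pi}\int_\T\im(\bar uu_\varphi)\,d\varphi,\qquad
|d_u|\le\|u\|\,\|u_\varphi\|,\qquad
|d_u'|\le2\|u_r\|\,\|u_\varphi\| .
\end{equation}
Consequently,
\begin{equation}\label{var}
\pi\int_{-L}^L|d_u'|\,dr\le\frac12\int_Z|\nabla u|^2 .
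\end{equation}
\end{lem}

\begin{proof}
The equality in \eqref{dprop} is Parseval's identity. By the
Cauchy-Schwarz inequality,
\[
\sum|n||c_n|^2\le\|u\|\,\|u_\varphi\|,\qquad
\sum\big|(n|c_n|^2)'\big|\le2\sum|c_n'||nc_n|\le2\|u_r\|\,\|u_\varphi\| .
\]
Both right-hand sides are integrable in $r$. Hence the series for $d_u$
converges in $W^{1,1}(-L,L)$, and so uniformly on $[-L,L]$. All the
assertions follow.
\end{proof}

The next proposition uses M\"obius maps as test functions, as in
\cite{BV,BM}.

\begin{prop}\label{upper}
We have $m_\kappa\le2\pi$ for all $\kappa>0$, and $m_\kappa<2\pi$ for
small $\kappa>0$.
\end{prop}

\begin{proof}
For $0\le t<1$ let $M_t(z)=(t-z)/(1-tz)$ and
$u^t(r,\varphi)=M_t(e^{|r|-L+i\varphi})$. Then $u^t\in\J$. It maps each
half of $Z$ bijectively, and conformally or anticonformally, onto
$M_t(\{e^{-L}<|z|<1\})$. This set is the unit disc with a smaller disc
removed. Therefore $\frac12\int_Z|\nabla u^t|^2$, which is twice its
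area, is less than $2\pi$.

Fixing $t$ and taking $\kappa$ small gives the second claim. For the
first, fix $\kappa$ and let $t\to1$. Since $|u^t|\le1$ and $u^t\to1$
pointwise in $Z$, the potential term tends to zero.
\end{proof}

The following proof is the Price Lemma argument of \cite{BM}, written in
terms of $d_u$.

\begin{prop}\label{exists}
If $m_\kappa<2\pi$, then $E_\kappa$ has a minimizer in $\J$.
\end{prop}

\begin{proof}
A minimizing sequence $u_j$ is bounded in $H^1(Z)$. Passing to a
subsequence, we have $u_j=u+w_j$, where $w_j\to0$ weakly in $H^1(Z)$ and
strongly in $L^4(Z)$ and $L^2(\partial Z)$. Thus $|u|=1$ on
$\partial Z$, and $n_\pm:=d_u(\pm L)$ are integers.

The Dirichlet integral and the maps $v\mapsto d_v(\pm L)$ are bounded
quadratic forms on $H^1(Z)$, the latter by the trace theorem. Their
cross terms in $u$ and $w_j$ therefore tend to zero, so
\[
m_\kappa=E_\kappa[u]+\frac12\int_Z|\nabla w_j|^2+o(1),\qquad
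d_{w_j}(\pm L)=1-n_\pm+o(1).
\]
By \eqref{dprop}, $\int_{-L}^L|d_{w_j}|\,dr\to0$, so there are points
$r_j$ with $d_{w_j}(r_j)\to0$. Hence the total variation of $d_{w_j}$ is
at least $|1-n_-|+|1-n_+|-o(1)$. Applying \eqref{var} to $u$ and to
$w_j$, we get
\[
2\pi>m_\kappa\ge\pi\big(|n_+-n_-|+|1-n_-|+|1-n_+|\big)
\ge2\pi\max_\pm|1-n_\pm| .
\]
Thus $n_\pm=1$. So $u\in\J$, and $E_\kappa[u]\le m_\kappa$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}
From now on $L>1$, and we use the rescaled parameter
$k=\kappa h_0/\sqrt2$.

\subsection{Estimate on a single circle}

\begin{lem}\label{circle}
Let $k\ge13$ and $f\in H^1(\T;\mathbb C)$. Put $a=\|f'\|$ and
$p=\|1-|f|^2\|$. If $a^2+k^2p^2\le1-2/k$, then
\[
\Big|\frac1{2\pi}\int_\T\im(\bar ff')\,d\varphi\Big|\le2ap .
\]
\end{lem}

\begin{proof}
The hypothesis gives $a<1-1/k$, $p<1/k$ and $2ap<1/k$. Let $\rho=|f|$,
so that $|\rho'|\le|f'|$ and $|1-\rho|\le|1-\rho^2|$. A continuous
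periodic function exceeds its mean by at most half of its total
variation. Hence
\[
\max_\T(1-\rho)^2\le\|1-\rho\|^2+\int_\T|1-\rho||\rho'|\,d\varphi
\le p^2+2\pi ap<\frac1{k^2}+\frac\pi k<\frac14 .
\]
So $\rho>1/2$, and $f=\rho e^{i\theta}$ with $\theta\in H^1(0,2\pi)$.
Moreover $\|\rho\theta'\|\le a$ and $\|\theta'\|\le2a$. The winding
number of $f$ satisfies
\[
\Big|\frac1{2\pi}\int_0^{2\pi}\theta'd\varphi\Big|
\le\|\rho\theta'\|+\|1-\rho\|\,\|\theta'\|\le a+2ap<1,
\]
so it is zero. Since $\im(\bar ff')=\rho^2\theta'$, it follows that
\[
\Big|\frac1{2\pi}\int_\T\im(\bar ff')\,d\varphi\Big|
=\Big|\frac1{2\pi}\int_0^{2\pi}(\rho^2-1)\theta'd\varphi\Big|\le2ap .
\qedhere
\]
\end{proof}

\subsection{Energy estimate by the length of a curve}

\begin{prop}\label{lower}
If $k\ge\max\{13,\,4/(L-1)\}$, then $m_\kappa\ge2\pi$.
\end{prop}

\begin{proof}
Suppose that $u\in\J$ and $E_\kappa[u]<2\pi$. Set
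\[
W(r)=\|u_\varphi\|^2+\|u_r\|^2+k^2\|1-|u|^2\|^2 .
\]
By \eqref{energy}, $\int_{-L}^LW\,dr\le E_\kappa[u]/\pi<2$. Let
\[
G=\{r\in(-L,L):\ W(r)\le1-2/k\}.
\]
Chebyshev's inequality gives $|G|\ge2L-2k/(k-2)$, and so
\[
k|G|\ge2k(L-1)-\frac{4k}{k-2}\ge8-\frac{52}{11}>\pi .
\]
Therefore the Lipschitz function
\[
\psi(r)=\pi\,\frac{|G\cap(-L,r)|}{|G|},
\]
which goes from $\psi(-L)=0$ to $\psi(L)=\pi$, satisfies
$0\le\psi'\le k$ a.e.\ on $G$ and $\psi'=0$ a.e.\ off $G$. Lemma
\ref{circle} applies to $u(r,\cdot)$ for a.e.\ $r\in G$. Thus
\begin{equation}\label{angular}
|\psi'd_u|\le2k\,\|u_\varphi\|\,\|1-|u|^2\|
\quad\text{a.e.\ in }(-L,L).
\end{equation}

Now consider the absolutely continuous plane curve
\[
\gamma(r)=d_u(r)\,e^{i\psi(r)},\qquad \gamma(-L)=1,\quad\gamma(L)=-1 .
\]
By \eqref{dprop}, \eqref{angular} and the inequality $4XY\le(X+Y)^2$,
\[
|\gamma'|^2=(d_u')^2+(\psi'd_u)^2
\le4\|u_\varphi\|^2\Big(\|u_r\|^2+k^2\|1-|u|^2\|^2\Big)\le W^2 .
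\]
Hence $2=|\gamma(L)-\gamma(-L)|\le\int_{-L}^LW\,dr<2$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main} completed: the threshold}
Define
\[
\kappa_1=\sup\{\kappa>0:\ m_\kappa<2\pi\}.
\]
This number is positive by Proposition \ref{upper} and finite by
Proposition \ref{lower}. Since $m_\kappa$ is nondecreasing in $\kappa$,
we have $m_\kappa<2\pi$ for $\kappa<\kappa_1$, and Proposition
\ref{exists} provides a minimizer.

Let $\kappa>\kappa_1$, and suppose that $u$ minimizes $E_\kappa$ in
$\J$. For $\kappa'\in(\kappa_1,\kappa)$, Proposition \ref{upper} gives
\[
2\pi\le m_{\kappa'}\le E_{\kappa'}[u]\le E_\kappa[u]=m_\kappa\le2\pi .
\]
So $E_{\kappa'}[u]=E_\kappa[u]=2\pi$, which forces $|u|=1$ a.e.\ in $Z$.
Then, for a.e.\ $r$, the number $d_u(r)$ is the degree of $u(r,\cdot)$
and hence an integer. As $d_u$ is continuous and $d_u(L)=1$, we get
$d_u\equiv1$. Now \eqref{dprop} yields $\|u_\varphi\|\ge1$ for a.e.\
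$r$, whence $E_\kappa[u]\ge2\pi L>2\pi$. This contradiction proves the
theorem. \qed

\begin{rem}
In the original variables the capacitary potential satisfies
$|\nabla V|=1/(2Lh)$. Proposition \ref{lower} therefore gives the
explicit bound
\[
\kappa_1\le2\sqrt2\,\pi\,\|\nabla V\|_{L^\infty(A)}
\max\Big\{\frac{13}{\capp(A)},\ \frac{4}{\pi-\capp(A)}\Big\},
\]
which we do not claim to be sharp.
\end{rem}

\end{document}
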